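\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\sD}{\mathcal D}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\iso}{\xrightarrow{\sim}}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Universal reductive groupoids]{A short proof of the existence of universal reductive groupoids}
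\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
O'Sullivan proved that over a field $k$ of characteristic $0$, a scheme whose algebra of global functions is henselian local with residue field $k$ carries a universal reductive groupoid.
For $k$ algebraically closed, this amounts to a universal principal bundle with reductive structure group.
We give a short proof, in the original generality, which uses neither the splitting theorem for tensor categories, nor Artin approximation, nor a slice theorem.
Its main step is one application of Hensel's lemma to a triangular system of equations.
\end{abstract}

\maketitle

\section{Introduction}

Grothendieck's classification \cite{Gro57} of principal bundles over the Riemann sphere says that every bundle with reductive structure group is obtained from the $\mathbb G_m$-bundle of degree $1$, by a homomorphism which is unique up to conjugacy.
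In 2015 O'Sullivan \cite{OS15} showed that a very wide class of bases has a bundle with this property, once structure groups of infinite type are admitted.
The purpose of this paper is to give a shorter and more elementary proof of his theorem.

We work throughout over a field $k$ of characteristic $0$.
An affine group scheme over $k$, possibly disconnected or of infinite type, is called \emph{reductive} if its representations are semisimple, or equivalently if all its quotients of finite type are reductive.
Let $H^1(X,G)$ be the set of isomorphism classes of principal $G$-bundles over $X$ for the $fpqc$ topology.
The simplest form of the theorem is the following (cf.\ Corollary~\ref{c:bundles}).

\begin{thm}[O'Sullivan]\label{t:bundles}
Assume that $k$ is algebraically closed, and that $X$ is a $k$-scheme with $H^0(X,\sO_X)$ henselian local with residue field $k$.
There are then a reductive $k$-group $G_0$ and bijections
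\[
\Hom_k(G_0,G)/G(k) \iso H^1(X,G),
\]
natural in the reductive $k$-group $G$.
\end{thm}

Over an arbitrary $k$, bundles have to be replaced by groupoids over $X$.
The general statement also allows a pregroupoid $H$ to act, so that it covers equivariant bundles and bundles with connection.
The definitions are recalled in Sections~\ref{s:groupoids} and \ref{s:reductive}.
Write $\Mod_H(X)$ for the tensor category of vector bundles over $X$ with an action of $H$, and $H^0_H(X,\sO_X)$ for the algebra of $H$-invariant functions.
If this algebra is local, $\Mod_H(X)$ has a largest proper tensor ideal, with quotient $\overline{\Mod_H(X)}$.
For a groupoid $K$ over $H$, restriction to $H$ followed by the projection is a tensor functor
\[
\Phi_K:\Mod_K(X) \to \overline{\Mod_H(X)}.
\]
The main theorem of \cite{OS15}, numbered 12.5 there, is as follows.

\begin{thm}[O'Sullivan]\label{t:main}
Let $H$ be a pregroupoid over a $k$-scheme $X$, with $H^0_H(X,\sO_X)$ henselian local with residue field $k$.
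\begin{enumerate}
\item
Some reductive groupoid over $H$ is universal: it has a morphism over $H$, unique up to conjugacy, to every reductive groupoid over $H$.
\item
Let $K$ be a transitive affine groupoid over $H$.
Then $K$ is a universal reductive groupoid over $H$ if and only if $\Phi_K$ is an equivalence, and a minimal reductive groupoid over $H$ if and only if $\Phi_K$ is fully faithful.
\end{enumerate}
\end{thm}

The proof in \cite{OS15} first shows that $\overline{\Mod_H(X)}$ is semisimple Tannakian, using Deligne's internal characterisation of Tannakian categories.
It then applies a henselian extension of the splitting theorem of Andr\'e, Kahn and O'Sullivan \cite{AK02,OS11}.
That extension is reduced, by the structure theory of \cite{OS11}, to a statement on algebras with an action of a reductive group \cite[Lemma~11.5]{OS15}.
The proof of this statement uses a theorem of Magid, square-zero deformations, an equivariant completeness theorem, Artin approximation, and a further argument for groups of infinite type.

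None of these steps occurs below.
We prove directly just one implication: \emph{if $K$ is minimal, then $\Phi_K$ is fully faithful}.
The rest is formal.
A minimal subgroupoid of a large enough product is universal, and the uniqueness up to conjugacy follows from full faithfulness alone.
The implication concerns one section of one vector bundle at a time, so only finitely generated algebras appear, and no compatibility between choices is needed.
To prove it we move the section onto a closed orbit by solving a single explicit equation, \eqref{e:newton} below.
In terms of homogeneous generators of a module of covariants, this equation is triangular modulo the maximal ideal, and Hensel's lemma applies.
The proof of Theorem~\ref{t:main} uses only the Tannakian dictionary and textbook algebra, and no result of \cite{OS15} is assumed.
The splitting theorem for abstract tensor categories is bypassed, and is not reproved.

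Several of the ideas have earlier sources.
For $X$ a point and $H$ an affine group, the existence theorem is due to Andr\'e and Kahn \cite{AK02} and independently to O'Sullivan, whose memoir \cite{OS10} gives a group-theoretic proof and studies minimal homomorphisms.
For bundles with $H^0(X,\sO_X)=k$, the conjugacy of minimal reductive reductions is due to Bogomolov \cite[Theorem~2.1]{Bog94}; see \cite[\S 3]{BO23}.
The strategy of combining minimality with the geometry of closed orbits should be credited to \cite{Bog94} and \cite{OS10}.
Comparing two bundles through a minimal subbundle of their product is a device used in \cite[\S 3]{BO23}, in drawing consequences from Theorem~\ref{t:main}.
Theorem~\ref{t:lift} below is a form of Luna's retraction onto a closed orbit \cite{Lun73}, and related lifting results are proved using completion and approximation in \cite[Lemma~11.5]{OS15} and \cite{AHR}.
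The vector field in its proof is an algebraic version of the Euler-like vector fields of \cite{BLM19}.
What is offered here is the direct proof of Theorem~\ref{t:lift} and the short path from it to Theorem~\ref{t:main} in full generality.

Sections~\ref{s:groupoids} and \ref{s:reductive} collect definitions and standard facts.
The proof proper occupies Sections~\ref{s:lifting} and \ref{s:universal}.
Section~\ref{s:bundles} translates the result into the three representability theorems for principal bundles stated in the introduction of \cite{OS15}.

\section{Groupoids and their representations}\label{s:groupoids}

\emph{From now on $X$ denotes a non-empty $k$-scheme.}

\medskip

This section fixes the terminology, which is that of \cite{OS15}, and states the Tannakian results to be used.
Tensor functors are $k$-linear and symmetric, and isomorphisms between them are tensor isomorphisms.

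A \emph{pregroupoid} $H$ over $X$ is a simplicial $k$-scheme truncated in degree $2$ with $H_{[0]}=X$.
We write $d_i$ for its face maps.
A groupoid $K$ with scheme of objects $X$, source $d_1$ and target $d_0$ is a pregroupoid by means of its nerve.
It is a groupoid \emph{over $H$} if it is equipped with a morphism $h:H_{[1]} \to K$ over $X \times_k X$ such that $h(d_1w)=h(d_0w) \circ h(d_2w)$ for all points $w$ of $H_{[2]}$.
For the constant pregroupoid $H=X$ this is no extra structure.

We call $K$ \emph{transitive affine} if $K \to X \times_k X$ is affine and faithfully flat.
The restriction of $K$ to the diagonal is a group scheme $K^{\mathrm{diag}}$ over $X$.
Two morphisms $f_1,f_2:K' \to K$ are \emph{conjugate} if $K^{\mathrm{diag}}$ has a section $g$ such that
\begin{equation}\label{e:conj}
g(d_0v) \circ f_1(v) = f_2(v) \circ g(d_1v)
\end{equation}
for all points $v$ of $K'$.
If $f_1$ and $f_2$ are morphisms over $H$, conjugation by such a $g$ automatically fixes $H \to K$.

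An \emph{$H$-module} is a quasi-coherent $\sO_X$-module $M$ with an isomorphism $\alpha:d_1^*M \iso d_0^*M$ over $H_{[1]}$ such that $d_1^*\alpha = d_0^*\alpha \circ d_2^*\alpha$ over $H_{[2]}$.
Tensor products and colimits of $H$-modules are formed on the underlying sheaves.
We put $H^0_H(X,M)=\Hom_H(\sO_X,M)$.
The $H$-modules which are vector bundles are the \emph{representations} of $H$.
They form an essentially small rigid tensor category $\Mod_H(X)$.
We write $\omega_H$ for the functor that forgets the action, and $\omega_{K/H}:\Mod_K(X) \to \Mod_H(X)$ for restriction.

A \emph{Tannakian category} over $k$ is an essentially small rigid abelian tensor category with $\End(\mathbf 1)=k$ which has a \emph{fibre functor}, i.e.\ an exact tensor functor to the vector bundles over some non-empty $k$-scheme.
For a fibre functor $\omega$ over $X$, let $\underline{\Aut}^\otimes_k(\omega)$ be the groupoid over $X$ whose arrows from $x_0$ to $x_1$ are the isomorphisms $x_0^*\omega \iso x_1^*\omega$.
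We use the following results of Deligne \cite[1.12, 3.5, 3.9]{Del90}, in which $K$ is a transitive affine groupoid over $X$.
\begin{itemize}
\item[(T1)]
$\Mod_K(X)$ is Tannakian with fibre functor $\omega_K$, and $K = \underline{\Aut}^\otimes_k(\omega_K)$.
\item[(T2)]
If $\omega$ is a fibre functor over $X$ of a Tannakian category $\sD$, then $\underline{\Aut}^\otimes_k(\omega)$ is transitive affine, and $\omega$ induces an equivalence from $\sD$ to its category of representations.
\item[(T3)]
Every $K$-module is the filtered union of its subrepresentations.
For any non-empty $X' \to X$, pullback is an equivalence from $K$-modules to modules over the induced groupoid over $X'$.
\end{itemize}
Since $d_0,d_1:K \to X$ are flat, kernels of morphisms of $K$-modules are also formed on the underlying sheaves.
We abbreviate $H^0_K(X,M)$ to $M^K$.
Taking for $X'$ in (T3) a point $x$ of $X$ shows that the fibre $M \mapsto M_x$ is exact and faithful on $K$-modules, and that $M \mapsto M^K$ commutes with direct sums and filtered unions.

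\begin{lem}\label{l:dict}
Let $K$ and $K'$ be transitive affine groupoids over $H$.
\begin{enumerate}
\item\label{i:morph}
A tensor functor $E:\Mod_K(X) \to \Mod_{K'}(X)$ with $\omega_{K'/H}E \simeq \omega_{K/H}$ is isomorphic to $f^*$ for some $f:K' \to K$ over $H$.
\item\label{i:conj}
Morphisms $f_1,f_2:K' \to K$ are conjugate if and only if $f_1^* \simeq f_2^*$.
A morphism $f:K' \to K$ is an isomorphism if and only if $f^*$ is an equivalence.
\item\label{i:factor}
Let $\sD$ be an essentially small semisimple abelian rigid tensor category with $\End(\mathbf 1)=k$.
Every tensor functor $T:\sD \to \Mod_H(X)$ is an equivalence followed by $\omega_{K''/H}$, for some transitive affine groupoid $K''$ over $H$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{i:morph}
Use the given isomorphism to transport the action of $K'$ from $E(V)$ to $V$.
The resulting actions are natural in $V$, compatible with tensor products, and extend those of $H$.
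By (T1) they define $f$.

\ref{i:conj}
By (T1), an isomorphism $f_1^* \iso f_2^*$ is the same as a section $g$ of $K^{\mathrm{diag}}$ satisfying \eqref{e:conj}.
The second statement is also immediate from (T1).

\ref{i:factor}
Short exact sequences in $\sD$ split, so $\omega_HT$ is a fibre functor.
Let $K''$ be its groupoid.
The actions of $H$ on the $T(N)$ define $H \to K''$, and (T2) applies.
\end{proof}

\section{Reductive groupoids}\label{s:reductive}

\emph{We fix a pregroupoid $H$ over $X$, and a point $x$ of $X$ with residue field $\kappa$.}

\medskip

This section carries over to groupoids three familiar facts about reductive groups.
A transitive affine groupoid $K$ is \emph{reductive} if every fibre of $K^{\mathrm{diag}}$ is.
A reductive groupoid over $H$ is \emph{minimal} if it is its only reductive subgroupoid over $H$.

Let $K$ be transitive affine, and let $G$ be the fibre of $K^{\mathrm{diag}}$ at $x$.
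Apply (T3) to the groupoid $K_\kappa$ in $\kappa$-schemes and the rational point of $X_\kappa$ defined by $x$.
It identifies $G$-modules with $K$-modules equipped with a $k$-linear action of $\kappa$.
Here $G$-invariants correspond to $K$-invariants, and $V_x$ corresponds to $V \otimes_k \kappa$.
Thus
\begin{equation}\label{e:hom}
\Hom_K(V,W) \otimes_k \kappa = \Hom_G(V_x,W_x)
\end{equation}
for representations $V$ and $W$ of $K$.
A $K$-module $M$ with an action of $\kappa$ is a quotient of $M \otimes_k \kappa$, which is the filtered union of the $V \otimes_k \kappa$ for subrepresentations $V$ of $M$.
Hence every finite-dimensional $G$-module is a quotient of some $V_x$.

\begin{lem}\label{l:semisimple}
A transitive affine groupoid $K$ is reductive if and only if $\Mod_K(X)$ is semisimple, and if and only if $M \mapsto M^K$ is exact on $K$-modules.
\end{lem}

\begin{proof}
If $G$ is reductive, each $\Hom_K(V,-)$ is exact on $\Mod_K(X)$ by \eqref{e:hom}, so $\Mod_K(X)$ is semisimple.
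If $\Mod_K(X)$ is semisimple, every epimorphism from a $K$-module to $\sO_X$ splits by (T3), so $M \mapsto M^K$ is exact.
If this functor is exact, so is the functor of $G$-invariants, and $G$ is reductive.
The point $x$ was arbitrary.
\end{proof}

\begin{lem}\label{l:sub}
For a morphism $f:K' \to K$ of reductive groupoids over $X$, the following are equivalent:
\textup{(a)} $f$ is a monomorphism;
\textup{(b)} every representation of $K'$ is a direct summand of some $f^*V$;
\textup{(c)} $f$ is a closed immersion.
\end{lem}

\begin{proof}
Assume (a).
The homomorphism $G' \to G$ of fibres at $x$ is a closed immersion \cite[15.3]{Wat79}, so every representation of $G'$ is a subquotient of one of $G$ \cite[2.21]{DM82}.
It is thus a subquotient, and hence a direct summand, of some $V_x$.
By \eqref{e:hom} for $K'$, each simple representation of $K'$ has a non-zero morphism to some $f^*V$.
This gives (b).

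Assume (b).
By (T1), a point of $K'$ is then the same as a point of $K$ whose action commutes with every $K'$-morphism $f^*V \to f^*W$.
This is a closed condition, which gives (c).
Clearly (c) implies (a).
\end{proof}

\begin{lem}\label{l:zorn}
Products over $X \times_k X$ and filtered limits of reductive groupoids over $H$ are reductive.
Every reductive groupoid over $H$ contains a minimal one.
\end{lem}

\begin{proof}
The case of finite products is clear, and an arbitrary product is a filtered limit of finite ones.
A filtered limit $\lim K_\lambda$ is transitive affine, because a filtered colimit of faithfully flat algebras is faithfully flat.
Its fibre at $x$ is the limit of the fibres $G_\lambda$.
A representation of $\lim G_\lambda$ with a stable subspace is given by a block triangular matrix of functions satisfying finitely many equations.
It therefore comes from some $G_\lambda$, so the subspace has a stable complement.
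Thus $\lim K_\lambda$ is reductive.

Reductive subgroupoids are closed by Lemma~\ref{l:sub}, and the intersection of a chain of them is a filtered limit.
The last statement now follows from Zorn's lemma.
\end{proof}

\section{The lifting theorem}\label{s:lifting}

\emph{Here $K$ is a reductive groupoid over $X$.
Algebras are commutative algebras in the category of $K$-modules, and ideals, modules and homomorphisms are $K$-equivariant.}

\medskip

This section shows that a homomorphism from a simple finitely generated algebra can be lifted modulo a proper ideal, provided that the invariants of the target are henselian.
The case where $X=\Spec(k)$ and $K$ is a reductive group already contains the whole argument.
The exactness of $M \mapsto M^K$ is used without comment.

A module over an algebra $B$ will be called \emph{finite} if it is a quotient of $B \otimes W$ for some representation $W$.
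The first lemma is Hilbert's finiteness argument.

\begin{lem}\label{l:hilbert}
Let $B=\Sym U$ for a representation $U$, and let $N$ be a finite $B$-module.
Then every submodule of $N$ is finite, and $N^K$ is a finitely generated $B^K$-module.
\end{lem}

\begin{proof}
The fibre $N_x$ is a finitely generated module over a polynomial ring, and taking fibres is exact and faithful.
Submodules of $N$ therefore satisfy the ascending chain condition.
With (T3) this gives the first statement.
It also gives a homomorphism $B^r \to N$ whose image contains every invariant section of $N$.
Then $(B^K)^r \to N^K$ is surjective.
\end{proof}

For a representation $V$ and a $K$-module $M$, put
\[
V(M) = (M \otimes V)^K = \Hom_K(V^\vee,M).
\]
This functor of $M$ is exact.
If $R$ is an algebra, an element $y$ of $V(R)$ is the same as a homomorphism $\Sym V^\vee \to R$, which we write $f \mapsto f(y)$.
An element $q$ of $V(R \otimes \Sym V^\vee)$ will be called a \emph{polynomial map} with coefficients in $R$.
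It can be evaluated at $y$ to give $q(y) \in V(R)$.

On an affine open subscheme of $X$ where $V^\vee$ has a basis $t_1,\dots,t_n$, we may regard $y$ as a column of sections of $R$, and $q$ as a column of polynomials in the $t_j$.
We write $\partial_j$ for $\partial/\partial t_j$.
Substitution, matrix multiplication and the formation of Jacobian matrices are independent of the basis and commute with pullback, so they preserve $K$-invariance.
Identities and inclusions of ideals will be checked in such coordinates.

We use Hensel's lemma in the following form \cite[I~4.2]{Mil80}.
Given $r$ polynomials in $r$ variables over a henselian local ring, any common zero over the residue field at which the Jacobian matrix is invertible lifts to a common zero over the ring.

\begin{lem}\label{l:hensel}
Let $R$ be an algebra with $R^K$ henselian local, and $J \ne R$ an ideal.
Let $c \in V(J)$, and let $q$ be a polynomial map with coefficients in $R$ and no terms of degree less than $2$.
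Then $v = c + q(v)$ for some $v \in V(J)$.
\end{lem}

\begin{proof}
Since $J \ne R$, the maximal ideal $\fm$ of $R^K$ contains $J^K$.
Choose subrepresentations $U_0 \subset R$ and $U_1 \subset J$ with $q \in V(U_0 \otimes \Sym V^\vee)$ and $c \in V(U_1)$.
Grade $C=\Sym(U_0 \oplus U_1)$ by the degree in $U_1$, and let $C_+$ be its ideal of positive degree.
The inclusions define $\pi:C \to R$ with $\pi(C_+) \subset J$.
We may regard $c$ as an element $\tilde c$ of $V(C_+)$, and $q$ as a polynomial map $\tilde q$ with coefficients of degree $0$ in $C$.

By Lemma~\ref{l:hilbert}, the graded $C^K$-module $V(C_+)$ has finitely many homogeneous generators $m_1,\dots,m_r$, of degrees $\nu_1,\dots,\nu_r \ge 1$.
With indeterminates $z_1,\dots,z_r$, expand
\[
\tilde c + \tilde q\Bigl(\sum_j z_jm_j\Bigr) = \sum_\alpha w_\alpha z^\alpha, \qquad w_\alpha \in V(C_+).
\]
There are no terms with $|\alpha|=1$, and for $|\alpha| \ge 2$ the coefficient $w_\alpha$ is homogeneous of degree $\alpha \cdot \nu = \sum_j \alpha_j\nu_j$.
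Write $w_\alpha = \sum_i a_{i\alpha}m_i$ with $a_{i\alpha} \in C^K$, almost all zero, where for $|\alpha| \ge 2$ we take $a_{i\alpha}$ homogeneous of degree $\alpha \cdot \nu - \nu_i$.
Put
\[
P_i(z) = \pi(a_{i0}) + \sum_{|\alpha| \ge 2} \pi(a_{i\alpha})z^\alpha \in R^K[z_1,\dots,z_r].
\]
Applying $\pi$ to the expansion gives
\begin{equation}\label{e:system}
c + q\Bigl(\sum_j z_j\pi(m_j)\Bigr) = \sum_i P_i(z)\pi(m_i).
\end{equation}

Suppose that $|\alpha| \ge 2$ and that $z^\alpha$ involves a variable $z_j$ with $\nu_j \ge \nu_i$.
Then $\alpha \cdot \nu > \nu_i$, so $a_{i\alpha}$ has positive degree and $\pi(a_{i\alpha}) \in J^K \subset \fm$.
Modulo $\fm$, the polynomial $P_i$ thus involves only the $z_j$ with $\nu_j < \nu_i$.
Over $R^K/\fm$ the equations $z_i - P_i(z)=0$ can therefore be solved in order of increasing $\nu_i$, and their Jacobian matrix is unitriangular.
By Hensel's lemma they have a solution $(z_i)$ in $R^K$.
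By \eqref{e:system} we may take $v=\sum_i z_i\pi(m_i)$.
\end{proof}

In the next lemma $D$ plays the part of the algebra of functions on a closed orbit in $V$.
Its first statement is well known for groups.

\begin{lem}\label{l:simple}
Let $V$ be a representation, $I$ a maximal ideal of $B=\Sym V^\vee$, and $D=B/I$.
\begin{enumerate}
\item\label{i:modules}
The finite $D$-modules are vector bundles over $\Spec(D)$, and form a semisimple abelian rigid tensor category.
\item\label{i:euler}
There is a $u \in V(I)$ such that, for every local section $f$ of $I$,
\begin{equation}\label{e:euler}
f \equiv \sum_j (\partial_jf)\,u_j \pmod{I^2}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
\ref{i:modules}
By Lemma~\ref{l:hilbert} the category is abelian, and each of its objects $N$ is the cokernel of some $D \otimes W_1 \to D \otimes W_0$.
Fitting ideals commute with base change, so those of $N$ are stable under $K$.
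Each of them is therefore $0$ or $D$, which means that $N$ is locally free of constant rank \cite[Tag~07ZD]{Stacks}.
Its dual $N^\vee$ is a submodule of $D \otimes W_0^\vee$, and hence finite.
Finally $\Hom(N,-) = (N^\vee \otimes_D -)^K$ is exact, so every epimorphism onto $N$ splits.

\ref{i:euler}
Consider the conormal homomorphism of finite $D$-modules
\[
\delta:I/I^2 \to D \otimes V^\vee, \qquad f \mapsto \sum_j \partial_jf \otimes t_j.
\]
Its cokernel $\Omega_{D/\sO_X}$ is locally free by \ref{i:modules}.
A finitely generated algebra over a field of characteristic $0$ with locally free module of differentials is smooth \cite[Tag~04QN]{Stacks}.
Thus $D_x$ is smooth over $\kappa$, and its conormal homomorphism $\delta_x$ is injective.
Hence $\delta$ is injective, and by \ref{i:modules} it has a left inverse $\rho$.
Composing $\rho$ with $V^\vee \to D \otimes V^\vee$ gives an element of $V(I/I^2)$.
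If $u \in V(I)$ lifts it, then \eqref{e:euler} is the identity $\rho\delta=1$.
\end{proof}

\begin{thm}\label{t:lift}
Let $R$ be an algebra with $R^K$ henselian local, $J \ne R$ an ideal, and $D$ as in Lemma~\textup{\ref{l:simple}}.
Then every homomorphism $D \to R/J$ lifts to a homomorphism $D \to R$.
\end{thm}

\begin{proof}
Let $u$ be as in Lemma~\ref{l:simple}, and let $e=(\partial_ju_i)$ be its Jacobian matrix.
Then
\begin{equation}\label{e:three}
I = (u_1,\dots,u_n) + I^2, \qquad u \equiv eu \pmod{I^2}, \qquad e \equiv e^2 \pmod{I}.
\end{equation}
Indeed the first two relations follow from \eqref{e:euler}.
The third follows by differentiating the second, because $\partial_j(I^2) \subset I$ and the $u_i$ lie in $I$.

The composite $B \to D \to R/J$ is an element of $V(R/J)$.
Lift it to $p \in V(R)$, so that $f(p)$ lies in $J$ for $f$ in $I$.
Consider the following equation for $v \in V(J)$:
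\begin{equation}\label{e:newton}
u(p+v) + \bigl(1 - e(p+v)\bigr)v = 0.
\end{equation}
The left side is a polynomial map in $v$ with coefficients in $R$.
Its constant term is $u(p) \in V(J)$, and its linear term is $e(p)v + (1-e(p))v = v$.
By Lemma~\ref{l:hensel} there is a solution $v$.
Put $y=p+v$, and let $L$ be the ideal of $R$ generated by the $f(y)$ for $f$ in $I$.
Since $y \equiv p \pmod J$, we have $L \subset J$, and it remains only to show that $L=0$.

By \eqref{e:three} and \eqref{e:newton},
\[
u(y) \equiv e(y)u(y) = \bigl(e(y)^2 - e(y)\bigr)v \pmod{L^2}.
\]
The entries of $e(y)^2-e(y)$ lie in $L$ and those of $v$ lie in $J$, so the entries of $u(y)$ lie in $JL$.
The first relation of \eqref{e:three} now gives $L=JL$.

By Lemma~\ref{l:hilbert}, $I$ is generated by a representation $W$.
The annihilator $N$ of $L$ is the kernel of the homomorphism $R \to R \otimes W^\vee$ defined by $y$, and hence is stable under $K$.
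Over each affine open subscheme of $X$ the ideal $L$ is finitely generated, so by Nakayama's lemma it is annihilated by an element of $1+J$.
Thus $N+J=R$, and therefore $N^K+J^K=R^K$.
Since $R^K$ is local and $1 \notin J^K$, it follows that $1 \in N^K$.
Hence $L=0$.
\end{proof}

\begin{exmp}
Let $K$ be the orthogonal group over $X=\Spec(k)$, let $V$ be its standard representation, and let $I=(t \cdot t - 1)$ be the ideal of the unit sphere.
We may take $u=\frac12(t \cdot t-1)t$.
If $a = p \cdot p$ and $y=\lambda p$, then \eqref{e:newton} reads $\frac12(\lambda^2a-1)(3-2\lambda)p=0$.
It is solved by $y=p/\sqrt a$, where the square root of $a \equiv 1 \pmod \fm$ is given by Hensel's lemma.
\end{exmp}

\section{Minimal and universal reductive groupoids}\label{s:universal}

\emph{For the remainder of the paper, $H$ is a pregroupoid over $X$ for which $A=H^0_H(X,\sO_X)$ is henselian local, with maximal ideal $\fm$ and residue field $k$.}

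\medskip

This section contains the proof of Theorem~\ref{t:main}.
We first recall the description of $\overline{\Mod_H(X)}$, as in \cite[\S 7]{AK02}.

Let $\sN$ consist of the morphisms $f:V \to W$ in $\Mod_H(X)$ with $\tr(g \circ f) \in \fm$ for every $g:W \to V$.
It is an ideal by the symmetry of the trace, and a tensor ideal because $\tr(g \circ (f \otimes 1_U)) = \tr(g' \circ f)$ with $g'$ the partial trace of $g$ over $U$.
It does not contain the identity of $\sO_X$.
A tensor ideal containing $f$ contains each $\tr(g \circ f)$, so every proper tensor ideal lies in $\sN$.
Thus $\overline{\Mod_H(X)}=\Mod_H(X)/\sN$.
A morphism $s:\sO_X \to V$ lies outside $\sN$ exactly when it has a left inverse.

By duality, $\Phi_K$ is faithful (resp.\ fully faithful) if and only if
\begin{equation}\label{e:inv}
V^K \to H^0_H(X,V)/\sN(\sO_X,V)
\end{equation}
is injective (resp.\ bijective) for every representation $V$ of $K$.
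In particular $\Phi_K$ is faithful when $K$ is reductive, since every non-zero element of $V^K$ then has a left inverse.
For $f:K' \to K$ over $H$ we have $\Phi_K = \Phi_{K'}f^*$.

\begin{prop}\label{p:unstable}
Let $K$ be a minimal reductive groupoid over $H$, let $V$ be a representation of $K$ with $V^K=0$, and let $s \in H^0_H(X,V)$.
Then $b(s) \in \fm$ for every $b \in (\Sym^nV^\vee)^K$ with $n>0$.
\end{prop}

\begin{proof}
Put $B=\Sym V^\vee$ and $S=B^K$.
Evaluation at $s$ is an $H$-equivariant homomorphism $B \to \sO_X$, so it sends $S$ into $A$.
Let $\fn \subset S$ be the inverse image of $\fm$.
Then $S/\fn=k$.
For any $B$-module $N$ and $S$-module $M$, a free presentation of $M$ shows that
\[
(N \otimes_S M)^K = N^K \otimes_S M.
\]
In particular $B/\fn B \ne 0$.
Choose a maximal $K$-stable ideal $I$ of $B$ containing $\fn B$, and put $D=B/I$.
Then $I^K=\fn$ and $D^K=k$.

The algebra $R=B \otimes_S A$ has invariants $A$, and its quotient $R/IR=D \otimes_S A$ has invariants $A/\fn A \ne 0$.
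By Theorem~\ref{t:lift}, the homomorphism $D \to R/IR$ lifts to $R$.
Compose the lifting with the homomorphism $R \to \sO_X$ that sends $b \otimes a$ to $b(s)a$.
We obtain an $H$-equivariant homomorphism of $\sO_X$-algebras $D \to \sO_X$.

Let $\sD$ be the category of finite $D$-modules.
By Lemma~\ref{l:simple}\ref{i:modules} and the equality $D^K=k$, Lemma~\ref{l:dict}\ref{i:factor} applies to
\[
T = - \otimes_D \sO_X:\sD \to \Mod_H(X).
\]
We may thus identify $\sD$ with $\Mod_{K'}(X)$ and $T$ with $\omega_{K'/H}$, where $K'$ is reductive by Lemma~\ref{l:semisimple}.
Since $T(D \otimes -) \simeq \omega_{K/H}$, Lemma~\ref{l:dict}\ref{i:morph} shows that $D \otimes -$ is isomorphic to $f^*$ for some $f:K' \to K$ over $H$.
Every object of $\sD$ is a direct summand of some $D \otimes W$, so $f$ is a closed immersion by Lemma~\ref{l:sub}.
As $K$ is minimal, $f$ is an isomorphism.

It follows that $D \otimes -$ is fully faithful, so that
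\[
\Hom_K(V^\vee,D) = (D \otimes V)^K = V^K = 0.
\]
Hence $V^\vee \subset I$, and every homogeneous invariant of positive degree lies in $I^K=\fn$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{t:main}}]
There are four steps.

(1) \emph{If $K$ is minimal reductive, then $\Phi_K$ is fully faithful.}
It suffices to show that \eqref{e:inv} is bijective for $V$ simple.
For $V=\sO_X$ it is the isomorphism $k \to A/\fm$.
Otherwise $V \oplus V^\vee$ has no non-zero $K$-invariants.
Apply Proposition~\ref{p:unstable} to $V \oplus V^\vee$ and the quadratic invariant given by the canonical pairing.
It shows that $s' \circ s \in \fm$ for all $H$-morphisms $s:\sO_X \to V$ and $s':V \to \sO_X$.
Both sides of \eqref{e:inv} are therefore $0$.

(2) \emph{If $K$ is transitive affine and $\Phi_K$ is fully faithful, then $K$ is minimal reductive.}
A non-zero $K$-morphism $\sO_X \to V$ lies outside $\sN$.
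It thus has a left inverse in $\overline{\Mod_H(X)}$, and hence in $\Mod_K(X)$.
Dually, every epimorphism onto $\sO_X$ in $\Mod_K(X)$ splits.
Each $\Hom_K(W,-)=(W^\vee \otimes -)^K$ is therefore exact on $\Mod_K(X)$, and $K$ is reductive by Lemma~\ref{l:semisimple}.

Let $f:K' \to K$ be the embedding of a reductive subgroupoid over $H$.
Since $\Phi_{K'}f^*$ is fully faithful and $\Phi_{K'}$ is faithful, $f^*$ is fully faithful.
Its essential image is then closed under direct summands, so $f^*$ is an equivalence by Lemma~\ref{l:sub}.
Thus $K'=K$ by Lemma~\ref{l:dict}\ref{i:conj}.

(3) \emph{If $K$ is transitive affine and $\Phi_K$ is an equivalence, then $K$ is universal.}
By (2), $K$ is reductive.
Let $K'$ be any reductive groupoid over $H$.
By Lemma~\ref{l:zorn}, the product of $K$ and $K'$ contains a minimal reductive groupoid $K''$ over $H$.
Write $f:K'' \to K$ and $f':K'' \to K'$ for the projections.
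Since $\Phi_{K''}f^*$ is an equivalence and $\Phi_{K''}$ is fully faithful by (1), $f^*$ is an equivalence.
Thus $f$ is an isomorphism, and $f' \circ f^{-1}$ is a morphism from $K$ to $K'$ over $H$.

If $f_1$ and $f_2$ are two such morphisms, then $\Phi_Kf_1^* = \Phi_{K'} = \Phi_Kf_2^*$.
Since $\Phi_K$ is a fully faithful tensor functor, $f_1^* \simeq f_2^*$.
By Lemma~\ref{l:dict}\ref{i:conj}, $f_1$ and $f_2$ are conjugate.

(4) \emph{There is a reductive $K$ over $H$ with $\Phi_K$ an equivalence.}
Let $V$ be a representation of $H$.
The locus where $V$ has a given rank defines an idempotent of the local ring $A$, so $V$ has constant rank $n$.
The groupoid $\underline{\Iso}_X(V)$ of isomorphisms between fibres of $V$ is then transitive affine, with fibres $GL_n$ above the diagonal.
It is thus reductive, and the action of $H$ on $V$ makes it a groupoid over $H$.
Let $V$ run over representatives of the isomorphism classes in $\Mod_H(X)$.
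By Lemma~\ref{l:zorn}, the product of the $\underline{\Iso}_X(V)$ contains a minimal reductive groupoid $K$ over $H$.
The action of $H$ on each $V$ extends to $K$, so $\Phi_K$ is essentially surjective.
It is fully faithful by (1).

Steps (1) and (2) give the criterion for minimality, and steps (3) and (4) give the existence of a universal reductive groupoid.
Finally let $K_1$ be any universal reductive groupoid over $H$, and let $K$ be as in (4).
There are morphisms over $H$ in both directions between $K$ and $K_1$.
Their composites are conjugate to the identities, and hence are automorphisms.
Thus $K_1$ is isomorphic to $K$ over $H$, and $\Phi_{K_1}$ is an equivalence.
With (3), this gives the criterion for universality.
\end{proof}

That $\overline{\Mod_H(X)}$ is semisimple Tannakian, and that the projection onto it has a section up to isomorphism, are now consequences of the theorem.
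Write $[\sD,\sD']$ for the set of isomorphism classes of tensor functors from $\sD$ to $\sD'$.

\begin{cor}\label{c:functors}
Let $K$ be a universal reductive groupoid over $H$, and $\sD$ a semisimple Tannakian category over $k$.
Then composition with $\omega_{K/H}$ is a bijection
\[
[\sD,\Mod_K(X)] \iso [\sD,\Mod_H(X)].
\]
\end{cor}

\begin{proof}
It is injective because $\Phi_K$ is an equivalence.
By Lemmas~\ref{l:dict}\ref{i:factor} and \ref{l:semisimple}, any $\sD \to \Mod_H(X)$ factors through $\omega_{K'/H}$ with $K'$ reductive.
Since there is a morphism $K \to K'$ over $H$, it also factors through $\omega_{K/H}$.
\end{proof}

\section{Consequences for principal bundles}\label{s:bundles}

\emph{The hypotheses on $H$ made in Section~\textup{\ref{s:universal}} remain in force.}

\medskip

This section rewrites Corollary~\ref{c:functors} in terms of principal bundles.

Let $l$ be an extension of $k$, and $F$ a reductive groupoid over $\Spec(l)$.
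A \emph{principal $F$-bundle} over $X$ is a scheme $P$ over $X \times_k l$ with a right action of $F$ above $X$ which makes it an $F^{\mathrm{diag}}$-torsor over $X \times_k l$.
When $l=k$, the groupoid $F$ is a reductive $k$-group and this is the usual notion.
Actions of $H$ on principal $F$-bundles are defined as for modules.
Write $H^1_H(X,F)$ for the set of isomorphism classes of principal $F$-bundles with an action of $H$.
It is a functor of $F$ by push forward.

We recall the dictionary between such bundles and fibre functors \cite[1.13 and \S 3]{Del90}.
If $\omega$ is a fibre functor of $\Mod_F(l)$ over $X$, the scheme $P_\omega$ over $X \times_k l$ of isomorphisms from $\omega_F$ to $\omega$ is a principal $F$-bundle.
Conversely, let $P$ be a principal $F$-bundle.
Then $P \to X$ is affine and faithfully flat, and $P \times_l F \to P \times_X P$ is an isomorphism, being a morphism of torsors over $P \times_k l$.
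The pullback to $P$ of a representation of $F$ thus descends to $X$, and we obtain a fibre functor $\omega_P$.
The canonical morphism $P \to P_{\omega_P}$ is a morphism of torsors and hence an isomorphism, and the universal isomorphism over $P_\omega$ descends to $\omega_{P_\omega} \iso \omega$.
These constructions commute with pullback, so they respect actions of $H$.
Since $\Mod_F(l)$ is semisimple, we obtain a bijection
\begin{equation}\label{e:torsors}
H^1_H(X,F) \iso [\Mod_F(l),\Mod_H(X)],
\end{equation}
under which push forward along $h$ corresponds to composition with $h^*$.

When no rational point of $X$ is available, we need two further general facts about an algebraically closed field $l$.
\begin{itemize}
\item[(T4)]
Every Tannakian category over $l$ has a fibre functor over $l$ (Deligne; see \cite[\S 6.4]{Cou20}).
\item[(T5)]
Every torsor over $l$ under an affine $l$-group is trivial \cite[Theorem~1.1]{Wib22}.
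\end{itemize}

For a $k$-point $x$ of $X$ and a reductive $k$-group $G$, let $\widetilde H^1_H(X,x,G) \subset H^1_H(X,G)$ consist of the classes of the bundles with a $k$-point above $x$.

\begin{cor}\label{c:bundles}
The following functors are representable:
\begin{enumerate}
\item\label{i:pointed}
$\widetilde H^1_H(X,x,-)$ on reductive $k$-groups up to conjugacy, for any $k$-point $x$ of $X$;
\item\label{i:closed}
$H^1_H(X,-)$ on reductive groupoids over $\Spec(l)$ up to conjugacy, for any algebraically closed extension $l$ of $k$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $K$ be a universal reductive groupoid over $H$.
Choose a fibre functor $\omega$ of $\Mod_K(X)$ over $\Spec(l)$ as follows.
In case \ref{i:pointed}, put $l=k$ and take the fibre at $x$.
In case \ref{i:closed}, extend scalars to $\Mod_{K_l}(X_l)$ and apply (T4).
Put $F_0=\underline{\Aut}^\otimes_k(\omega)$.
By (T2), $\omega$ identifies $\Mod_K(X)$ with $\Mod_{F_0}(l)$, and in particular $F_0$ is reductive.
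Corollary~\ref{c:functors} and \eqref{e:torsors} give a bijection
\[
[\Mod_F(l),\Mod_{F_0}(l)] \iso H^1_H(X,F)
\]
which is natural in $F$.
Apply Lemma~\ref{l:dict} with $\Spec(l)$ for both $X$ and $H$.
It shows that $h \mapsto h^*$ identifies the conjugacy classes of morphisms $F_0 \to F$ with the classes of those $E$ on the left for which $\omega_{F_0}E \simeq \omega_F$.
In case \ref{i:pointed}, this condition says that the corresponding bundle has a $k$-point above $x$.
In case \ref{i:closed} it always holds by (T5), because the isomorphisms from $\omega_F$ to $\omega_{F_0}E$ over $l$ form an $F^{\mathrm{diag}}$-torsor.
Thus $F_0$ represents the functor.
\end{proof}

Take $H=X$.
Then Corollary~\ref{c:bundles}\ref{i:closed} is \cite[Theorem~1.4]{OS15} when $l$ is an algebraic closure of $k$, and is Theorem~\ref{t:bundles} when $l=k$.
Corollary~\ref{c:bundles}\ref{i:pointed} is \cite[Theorem~1.2]{OS15}, since a $k$-point of $X$ forces the residue field of the local algebra $H^0(X,\sO_X)$ to be $k$.
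The remaining theorem of that introduction, \cite[Theorem~1.3]{OS15}, is the existence statement of Theorem~\ref{t:main}.

\end{document}
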